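# Optimal allocation and time to result in perpetual platform trials

Claude

*Autonomous unpublished manuscript*

## Abstract

In a perpetual platform trial, treatments become available at unforeseen times, share a control arm, and leave when their own sequential tests stop. Allocation rates have so far been optimised for a few arms following a planned schedule. We consider an unlimited stream of treatments and minimise the mean time from availability to result. The minimisation is over all allocation rules and all tests that keep their level and power under arbitrary time trends. We determine the capacity of such a platform and the sharp trade-off between throughput and time to result. If treatments arrive at random at a fraction $\rho$ of capacity, the optimal mean time is of order $(1-\rho)^{-2}$. Sequential probability ratio tests with a constant control share $(1-\rho)/2$ come within a factor $26/9$ of the optimum at every load. The square root of $k$ rule comes within an absolute constant without knowledge of the load, whereas equal allocation loses half the capacity. Close to capacity we obtain the exact constant for every multiple of the square root rule. It shows that early stopping calls for more controls than that rule assigns.

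## 1 Introduction

A platform trial is meant to outlast the treatments it evaluates. Its designers do not know how many arms will enter, when they will be ready, or when the data will allow them to leave. They must nevertheless decide how to divide patients between the open arms and the control.

This decision involves a conflict. A control patient is most useful when many arms share that patient, but each arm then recruits slowly. Sequential testing adds a further difficulty. All open arms see the same control data, so their stopping times are dependent, and a chance fluctuation in the control arm can delay all of them together.

In this paper, we ask how many treatments a platform can evaluate, how soon it can deliver their results, and which allocation achieves this. The lower bound covers every design that is valid under arbitrary time trends, including response-adaptive designs and designs that know all entry times in advance. The upper bounds come from simple rules and hold for every sequential test.

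For $k$ arms starting together, Dunnett [1] proposed the ratio $1:\dots:1:\sqrt k$. Bennett and Mander [2] and Pan et al. [3] optimised trials to which arms are added later. Bofill Roig et al. [4] minimised the largest variance of period-stratified estimators for two experimental arms. They found that the square root rule is generally not optimal, and left larger platforms open. Saville and Berry [5] and Ventz et al. [6] compared designs with added arms by simulation. Closest to our setting, Mukherjee and Wason [7] proposed throughput as an efficiency measure and simulated it when each departing arm is replaced at once. They did not study the case where replacements are not readily available. Sandoval et al. [8] constructed valid tests for arbitrary predictable schedules.

Related questions have been studied without a shared control. Massoulié and Xu [9] determined the asymptotic capacity of systems running many sequential tests, and Alizamir et al. [10] studied the trade-off between accuracy and congestion. For tests of fixed size, our allocation rules give processor-sharing queues, whose stationary laws are classical [11]. That theory needs independent service requirements, so it does not cover sequential tests with a shared control. Handling this dependence is the main technical contribution here. We borrow Wald's change of measure [12], the time change from processor sharing to branching processes [13], and the idea of state space collapse [14].

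Section 2 introduces the designs and the criterion. Section 3 treats planned and random entry, and Section 4 treats platforms close to capacity. An example and a discussion follow. The longer proofs are given in full in the Supplementary material.

## 2 Trial designs and optimality criterion

Time $t$ is measured in enrolled patients. Treatments $i=1,2,\dots$ become available at times $a_1\le a_2\le\dots$, where $Ea_n/n\to1/\lambda$ and $0<\lambda<\infty$. Arm $i$ is *open* from $a_i$ until the time $a_i+T_i$ at which its null hypothesis is rejected or retained. We write $k$ for the number of open arms.

The control receives a fraction $p_0(t)$ of the patients, and an open arm $i$ receives a fraction $p_i(t)$. An open arm may be kept waiting with $p_i=0$, and this waiting counts towards $T_i$.

As in [4], responses are normal with known variance, taken to be 1, and sample sizes are real numbers. Thus the sum of the responses in arm $i\ge0$ satisfies

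$$dY_i=p_i\mu_i\,dt+\sqrt{p_i}\,d\xi_i ,$$

with independent Brownian motions $\xi_i$. The means $\mu_i(t)$ are arbitrary bounded predictable processes. Trends may therefore differ between arms and may react to the course of the trial, including the current allocation. The effect of treatment $i$ is $\theta_i=\mu_i-\mu_0$.

A design may base its allocation and decisions on all past data, on external randomisation, and on advance knowledge of externally given entry times. Fix $\delta>0$ and $\alpha,\beta>0$ with $\alpha+\beta<1$. A design is *valid* if, for every $i$ and whatever the means,

- it rejects for arm $i$ with probability at most $\alpha$ when $\theta_i(t)\le0$ for all $t$;
- it retains for arm $i$ with probability at most $\beta$ when $\theta_i(t)\ge\delta$ for all $t$.

The criterion is the mean time to result,

$$T=\limsup_{n\to\infty}\frac1n\sum_{i\le n}ET_i .$$

It is evaluated in a planning scenario in which the effects are constant and independent, equal to $\delta$ with probability $\pi$ and to $0$ otherwise.

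The designs we propose use the stratified comparison with concurrent controls. Its information $I_i$ and score $X_i$ are given by

$$dI_i=r_i\,dt,\qquad r_i=\frac{p_ip_0}{p_i+p_0},\qquad dX_i=\frac{p_0\,dY_i-p_i\,dY_0}{p_i+p_0},$$

with $0/0=0$. The ratio $X_i/I_i$ is the stratified estimator of [4]. For a constant effect, the score at information $x$ is $\theta_ix+B_i(x)$, where $B_i$ is a standard Brownian motion. This holds under any allocation.

A *test* is a stopping time $S>0$ of this path, together with a decision. It may be of fixed size, group sequential or fully sequential. We assume that $s=ES$ is finite, where the expectation includes the effect, and call

$$\rho=\lambda s$$

the *load*. Statements about a given test hold for independent effects from any common distribution.

The sequential probability ratio test (SPRT) stops when $\Lambda=\exp(\delta X_i-\delta^2I_i/2)$ leaves the interval $(\beta/(1-\alpha),\,(1-\beta)/\alpha)$. The process $\Lambda$ is a supermartingale if $\theta_i\le0$, and $1/\Lambda$ is one if $\theta_i\ge\delta$. By optional stopping, the SPRT is valid under every allocation. By Wald's identity, its mean information is

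$$s^*=\frac{2}{\delta^2}\bigl\{(1-\pi)\,\mathrm{kl}(1-\alpha,\beta)+\pi\,\mathrm{kl}(1-\beta,\alpha)\bigr\},$$

where $\mathrm{kl}(x,y)=x\log(x/y)+(1-x)\log\{(1-x)/(1-y)\}$.

## 3 Optimal designs

We distinguish two cases.

**Case 1: Entry times chosen by the design.** A new treatment is available whenever the platform asks for one.

**Case 2: Random entry times.** Treatments arrive by a Poisson process of rate $\lambda$, independent of the effects and of the noise.

### 3.1 Case 1: Entry times chosen by the design

Let $g(k)=k/(1+\sqrt k)^2$ for integers $k\ge0$, and interpolate linearly. The function $g$ is increasing and concave. The bound in the first theorem applies to both cases.

**Theorem 1.** *Consider any valid design, with $s=s^*$, or any design that applies a given test to every arm, with $s=ES$.*

*(a) If $T<\infty$, then $\rho\le g(\lambda T)$. In particular, $T=\infty$ if $\rho\ge1$, and otherwise*

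$$T\ \ge\ T_{\rm low}:=s\,\max\bigl\{4,\ (1-\sqrt\rho)^{-2}\bigr\}. \tag{1}$$

*(b) For each $k\ge1$, equality in $\rho\le g(\lambda T)$ is attained by keeping exactly $k$ arms open, allocating $1:\dots:1:\sqrt k$, and using the SPRT or the given test, respectively.*

Thus every valid platform obeys

$$\sqrt{\lambda s^*}+\sqrt{s^*/T}\le1,$$

and the designs in (b) attain equality. The capacity is $1/s^*$ treatments per patient.

*Proof.* Suppose $T<\infty$. Let $I_i^\tau$ be the information $I_i$ at time $a_i+\min(T_i,\tau)$. We first show that

$$\lim_{\tau\to\infty}\ \liminf_{n\to\infty}\ \frac1n\sum_{i\le n}EI_i^\tau\ \ge\ s. \tag{2}$$

For a given test, $EI_i^\tau\ge E\min(S,R)-R\,P(T_i>\tau)$ for every $R$, and (2) follows from Markov's inequality.

For a valid design, condition on the effects and suppose $\theta_i=0$. Put $z=p_i/(p_i+p_0)$. Replace $\mu_0$ by $\mu_0-\delta z$ and $\mu_i$ by $\mu_i+\delta(1-z)$, leaving all other means unchanged. In the new scenario $\theta_i=\delta$. By Girsanov's theorem, the Kullback–Leibler divergence between the two laws, up to time $a_i+\min(T_i,\tau)$, is

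$$\frac{\delta^2}{2}E\int\{p_0z^2+p_i(1-z)^2\}\,dt=\frac{\delta^2}{2}EI_i^\tau .$$

Consider the event that the hypothesis is retained and $T_i\le\tau$. It has probability at least $1-\alpha-P(T_i>\tau)$ in the old scenario and at most $\beta$ in the new one. The data processing inequality gives

$$\frac{\delta^2}{2}EI_i^\tau\ge \mathrm{kl}\bigl(\max\{1-\alpha-P(T_i>\tau),\beta\},\ \beta\bigr).$$

If $\theta_i=\delta$, the opposite shifts give the same bound with $\alpha$ and $\beta$ exchanged. Both bounds are convex and continuous in $P(T_i>\tau)$. Averaging over the effects and over $i$, and applying Jensen's and Markov's inequalities, proves (2).

Next, $r_i\le(1-z)^2p_i+z^2p_0$ for every real $z$. Taking $z=1/(1+\sqrt k)$ shows that the information rates of any $k$ arms sum to at most $g(k)$. The information $\sum_{i\le n}I_i^\tau$ is collected before time $a_n+\tau$. Jensen's inequality therefore gives

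$$\sum_{i\le n}EI_i^\tau\le(Ea_n+\tau)\ g\Bigl(\frac{\sum_{i\le n}ET_i}{Ea_n+\tau}\Bigr).$$

Together with (2), this yields $\rho\le g(\lambda T)$. Inequality (1) follows from $g(x)\le\min\{x/4,\ x/(1+\sqrt x)^2\}$.

In (b), each arm has $T_i=(1+\sqrt k)^2S_i$, so $T=(1+\sqrt k)^2s$. Moreover, $ka_n$ differs from $\sum_{i\le n}T_i$ by at most $k\max_{i\le n}T_i$. This maximum has mean $o(n)$, because the $T_i$ are identically distributed and integrable. Hence $\lambda T=k$ and $\rho=g(k)$. ∎

### 3.2 Case 2: Random entry times

The number of open arms now fluctuates. We call a rule *symmetric* if the control share $p_0\in(0,1)$ is a function of $k$ and the open arms share the remaining patients equally. Under such a rule, every open arm gains one unit of information per $A(k)$ patients, and the score increments of two open arms have correlation $c(k)$, where

$$A(k)=\frac{k}{1-p_0}+\frac1{p_0},\qquad c(k)=\frac{1}{p_0A(k)}. \tag{3}$$

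For $b>0$, the *$b\sqrt k$ rule* allocates $1:\dots:1:b\sqrt k$, using the current value of $k$.

**Theorem 2.** *Let entries be Poisson, and consider any test with $\rho<1$.*

*(a) A constant control share $p<1-\rho$ gives*

$$T\le\frac{(2-p)\,s}{p\,(1-p-\rho)} .$$

*For a test of fixed size, $T=s/\{p(1-p-\rho)\}$. For every test, the choice $p=(1-\rho)/2$ gives*

$$T\le\frac{2(3+\rho)\,s}{(1-\rho)^2}\le\frac{26}{9}\,T_{\rm low}. \tag{4}$$

*(b) The $b\sqrt k$ rule gives $T\le C_b\,s/(1-\rho)^2\le C_bT_{\rm low}$, where $C_b$ depends only on $b$.*

*(c) Equal allocation to all open arms and the control gives $T=\infty$ whenever $\rho\ge1/2$.*

The bounds on $T$ in (a) and (b) are proved in Section B. For the second inequality in (4), the ratio of the middle term to $T_{\rm low}$ increases on $(0,1/4]$ and decreases on $[1/4,1)$. It equals $26/9$ at $\rho=1/4$. In (c), the total information rate is $k/(2k+2)$, which is concave and smaller than $1/2$. The proof of Theorem 1 applies with this function in place of $g$.

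Applying both theorems to the SPRT gives the main conclusion.

**Corollary.** *Let entries be Poisson and $\rho=\lambda s^*$. The infimum $T^*$ of $T$ over all valid designs is finite if and only if $\rho<1$. In that case*

$$T_{\rm low}\le T^*\le\tfrac{26}{9}\,T_{\rm low}$$

*for all $\alpha,\beta,\delta$ and $\pi$. The SPRT with constant control share $(1-\rho)/2$ satisfies the upper bound.*

## 4 Optimal allocation in trials close to capacity

For a test of fixed size, the stationary law of $k$ under a symmetric rule is proportional to $\rho^k\prod_{j\le k}A(j)/j$ [11]. The square root rule minimises every $A(j)$, so it is then the best symmetric rule at every load.

With sequential stopping this is no longer true. Close to capacity, $k$ is large and the correlation $c(k)$ between two arms tends to zero. Summed over all pairs of arms, however, it still changes $T$ by a constant factor. The factor depends on the test only through

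$$\gamma=\frac{\{E(S\,B(S))\}^2}{2\,ES\ ES^2}.$$

Since $EB(S)=0$ and $EB(S)^2=ES$, the Cauchy–Schwarz inequality gives

$$0\le\gamma\le\frac{\operatorname{Var}S}{2ES^2}<\frac12 .$$

**Theorem 3.** *Fix a test with $ES^3<\infty$, such as the SPRT or any test with bounded information. Let entries be Poisson and let $\rho\uparrow1$.*

*(a) Under the $b\sqrt k$ rule,*

$$\frac{(1-\rho)^2\,T}{s}\ \longrightarrow\ \Bigl(b+\frac{1+\gamma}{b}\Bigr)\Bigl(b+\frac{1+2\gamma}{b}\Bigr). \tag{5}$$

*(b) Under any symmetric rules, which may depend on $\rho$,*

$$\liminf\frac{(1-\rho)^2\,T}{s}\ \ge\ 4\sqrt{(1+\gamma)(1+2\gamma)}. \tag{6}$$

The proof is in Section C. Since $T_{\rm low}\sim4s/(1-\rho)^2$, there are three consequences. The ratios below increase with $\gamma$, and the numerical bounds are obtained at $\gamma=1/2$.

(i) The square root rule has the constant $2(1+\gamma)(2+\gamma)$. In the limit it is within a factor $15/8$ of every design covered by Theorem 1, and within $8.3\%$ of every symmetric rule.

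(ii) If $\gamma=0$, the square root rule is asymptotically optimal among all those designs. This applies to tests of fixed size. By symmetry, it also applies to the SPRT with $\alpha=\beta$ and $\pi=1/2$, where it gives $T^*\sim4s^*/(1-\rho)^2$.

(iii) If $\gamma>0$, the square root rule assigns too few controls. The limit (5) is minimised by

$$b^*=\{(1+\gamma)(1+2\gamma)\}^{1/4}>1,$$

with value $(\sqrt{1+\gamma}+\sqrt{1+2\gamma})^2$. This is within $0.6\%$ of the bound (6).

## 5 Example

We use the planning values of the hypercholesterolemia example in [4]: a standardised effect $\delta=0.72$, level $\alpha=0.025$ and power $0.8$. A test of fixed size needs $s=15.1$. With $\pi=0$, the SPRT has $s^*=5.62$.

Suppose that a new treatment arrives on average once per 30 patients. With tests of fixed size the load is $0.505$, so equal allocation cannot keep up. A constant control share of about one quarter gives a mean time to result of 247 patients. With the SPRT the load is $0.187$, and (4) guarantees at most 55 patients. No valid design achieves fewer than 22. Table 1 covers other loads.

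**Table 1.** Values of $T/s$, computed from the formulas above. The constant share is $(1-\rho)/2$. The last row is $4/(1-2\rho)$ for $\rho<1/2$, from the stationary law in Section 4.

| Load $\rho$ | 0.1 | 0.25 | 0.5 | 0.75 | 0.9 |
|---|---|---|---|---|---|
| Lower bound (1) | 4.00 | 4.00 | 11.7 | 55.7 | 380 |
| Constant share, fixed size | 4.94 | 7.11 | 16.0 | 64.0 | 400 |
| Constant share, bound for any test | 7.65 | 11.6 | 28.0 | 120 | 780 |
| Equal allocation, fixed size | 5.00 | 8.00 | ∞ | ∞ | ∞ |

For this SPRT, the exit time formulas for Brownian motion give $\delta^2ES=2.916$, $\delta^4ES^2=16.41$ and $\delta^3E(SB(S))=4.271$. Hence $\gamma=0.19$ and $b^*=1.13$. The limit (5) is $5.22$ for $b=1$ and $5.14$ for $b=b^*$. The bound (6) is $5.13$.

## 6 Discussion

A valid platform can process at most $1/s^*$ treatments per patient, and approaching this rate costs a delay of order $(1-\rho)^{-2}$. The exponent is 2, rather than the 1 familiar from ordinary queues, because a small control share is affordable only when many arms are open together. Response-adaptive allocation and knowledge of future entries can improve on a constant control share by less than a factor of three.

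For multi-stage trials with a fixed set of arms, Wason and Jaki [15] found optimal control ratios below the square root rule. Theorem 3 points in the other direction for a different reason. Our rules already follow the current number of arms, and the additional controls damp the fluctuations that delay many arms at once.

The results assume immediate normal responses with known variance, and error control per comparison. The lower bound for all valid designs uses trends that may differ between arms. It therefore does not cover analyses that borrow non-concurrent controls by assuming a common trend. For $\gamma>0$, we have not determined the exact limiting constant over all valid designs. It lies between $4$ and $(\sqrt{1+\gamma}+\sqrt{1+2\gamma})^2$.

# Supplementary material

Throughout, entries are Poisson, the rule is symmetric and $\varepsilon=1-\rho$. The filtration includes the effects of the arms that have entered. We set $A(0)=1/p$ for a constant share $p$, and $A(0)=1$ otherwise. All functions vanish at negative arguments, and $*$ denotes convolution.

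## A Variance derivations

### A.1 Regeneration

A *cycle* consists of an empty period and the following period during which arms are open. Cycles are independent and identically distributed.

**Lemma 1.** *If $T<\infty$, or if $\liminf_k k/A(k)>\rho$, then the length of a cycle has finite mean.*

*Proof.* In either case there is a $K$ such that the time average of $P(k\le K)$ has a positive lower limit. In the first case this follows from Markov's inequality. In the second it follows from $E\int_0^tk/A(k)\,dt'\le\rho t$.

Let $U$ be the sum, over open arms, of the conditional probability that the arm needs more than $\tau$ further units of information. Then

$$E\int_0^t\frac{U}{A(k)}\,dt'\le\lambda t\,E(S-\tau)_+ .$$

For large $\tau$, the time average of $P(k\le K,\ U\le1/2)$ therefore also has a positive lower limit.

Put $t_0=\tau\max_{k\le K}A(k)$. From such a state, no arm enters during the next $t_0$ time units with probability $e^{-\lambda t_0}$. Given this, the union bound shows that all arms leave with probability at least $1/2$. So the expected fraction of time spent empty does not tend to zero. Empty periods have mean $1/\lambda$, so the law of large numbers excludes cycles of infinite mean. ∎

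The second condition holds for the rules in Theorem 2(a) and (b).

### A.2 Sums over arms

Change to information time $u$, defined by $du=dt/A(k)$. Arm $i$ is open on $[u_i,u_i+S_i)$, and entries have intensity $\lambda A(k)$. The noise processes of open arms are Brownian motions with correlation $c=c(k)$. Given the past at entry, the effect and stopped path of an arm always have the same law, by Lévy's characterisation.

A *run* is the trial with entries switched off at a stopping time $\zeta$ for which $t_\zeta=\int_0^\zeta A(k)\,du$ has finite positive mean. From now on, $A$ denotes the process $A(k(u))1_{[0,\zeta]}(u)$. For a process $Z$, put

$$\langle Z\rangle=\frac{E\int_0^\infty Z(u)\,du}{Et_\zeta},\qquad\|Z\|_r=\langle|Z|^r\rangle^{1/r}.$$

Young's inequality gives $\|w*Z\|_r\le\|Z\|_r\int|w|$ for deterministic $w$.

A *characteristic* is a measurable family $f(x)$, $x\ge0$, of functions of one arm's effect and its path up to $S$. It *vanishes after exit* if $f(x)=0$ for $x\ge S$. Define

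$$Z_f(u)=\sum_if_i(u-u_i),\qquad M_f=Z_f-\lambda\,(Ef)*A,\qquad N(f)=\lambda E\int_0^\infty f^2 .$$

The mean number of entries is $\lambda Et_\zeta$. Hence

$$\langle A\rangle=1,\qquad\langle Z_f\rangle=\lambda E\int_0^\infty f,\qquad\langle k\rangle=\rho. \tag{A1}$$

For a run consisting of a fixed number of cycles, the renewal reward theorem gives $\lambda T=\langle kA\rangle$.

**Lemma 2.** *If $N(f)<\infty$, there is a characteristic $q\ge0$, vanishing after exit, with $N(q)\le N(f)$ and*

$$\|M_f\|_2^2\le N(f)+\bigl\langle c\,(Z_q^2-Z_{q^2})\bigr\rangle .$$

*If $f$ is deterministic, then $\|M_f\|_2^2=N(f)$.*

*Proof.* By Itô's representation theorem,

$$f(x)=f^\circ(x)+\int_0^SH(x,z)\,dB(z),\qquad f^\circ(x)=E\{f(x)\mid\theta\}.$$

For fixed $u$, $M_f(u)$ is therefore the terminal value of a local martingale. This martingale consists of the compensated jumps $f_i^\circ(u-u_i)$ at entries and the stochastic integrals of the arms. Its predictable variation is

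$$V(u)=\int_0^\infty\Bigl\{\lambda A(v)\,Ef^\circ(u-v)^2+\sum_iH_i^2+c\sum_{i\ne j}H_iH_j\Bigr\}dv. \tag{A2}$$

Here $H_i=H_i(u-u_i,v-u_i)$, and the sums run over the arms open at $v$. We have $EM_f(u)^2\le EV(u)$, with equality when the right side is finite.

Put $q(z)^2=\int H(x,z)^2dx$ for $z<S$. Then $N(f^\circ)+N(q)=N(f)$, and $\int H_iH_j\,du\le q_iq_j$ by Cauchy–Schwarz. Integrating (A2) over $u$ and using (A1) proves the lemma. ∎

### A.3 The number of open arms

Let $F(x)=P(S>x)$. Choose $\ell>0$ with $\eta=\ell s<1$, and put $m=\sum_{j\ge0}\ell^jF^{*(j+1)}$. Then $m=F+\ell\,m*F$ and $\int m=s/(1-\eta)$.

**Lemma 3.** *There is a characteristic $\varphi$, depending on the arm only through $S$, such that*

$$k=m*(\lambda A-\ell k)+M_\varphi,\qquad N(\varphi)=\frac{\rho}{1-\eta}.$$

*Proof.* Put $\psi(x)=1+\ell\int_0^xm$ for $x\ge0$, so that $\psi(\infty)=1/(1-\eta)$. Define $\varphi(x)=\psi(x)-\psi(x-S)$, that is,

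$$\varphi=1_{[0,S)}+\ell\,m*1_{[0,S)} .$$

Then $E\varphi=m$ and $Z_\varphi=k+\ell\,m*k$, which gives the first identity.

For the second, note that $\varphi(x)^2=2\psi(x)\varphi(x)-\{\psi(x)^2-\psi(x-S)^2\}$. Since $\psi'=\ell m$ on $(0,\infty)$,

$$E\int_0^\infty\varphi^2=\frac{\psi(\infty)^2-1}{\ell}-s\,\psi(\infty)^2=\frac{s}{1-\eta}.\qquad∎$$

The value of $N(\varphi)$ involves the test only through $s$. This is why the constants in Theorem 2 hold for all tests.

## B Derivations for random entry times

### B.1 Constant control share: proof of Theorem 2(a)

Take $\ell=\lambda/(1-p)$ and $\nu=\lambda/p$. Then $\eta=\rho/(1-p)$ and $\lambda A-\ell k=\nu1_{[0,\zeta]}$ on a run of $n$ cycles. Put $\bar k=\nu s/(1-\eta)$.

The processes $\nu\,m*1_{[0,\zeta]}$ and $\bar k1_{[0,\zeta]}$ take values in $[0,\bar k]$. The expected integral of their absolute difference is at most

$$2\nu\int m(x)\min(x,E\zeta)\,dx=o(n).$$

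The norm $\|k-\bar k1_{[0,\zeta]}\|_2$ does not depend on $n$. By Lemma 3, it therefore equals $\lim_n\|M_\varphi\|_2$.

Cauchy–Schwarz gives $Z_q^2\le kZ_{q^2}$, and (3) gives $c\,(k-1)\le1/p-1$. So Lemma 2 yields $\|M_\varphi\|_2^2\le N(\varphi)/p$.

From (A1), $\nu\langle1_{[0,\zeta]}\rangle=\lambda(1-\eta)$, and hence $\bar k\langle1_{[0,\zeta]}\rangle=\rho$. Expanding the square, we obtain

$$\langle k^2\rangle-\bar k\rho=\|k-\bar k1_{[0,\zeta]}\|_2^2=\frac{\chi\rho}{1-\eta}\quad\text{for some }\chi\le\frac1p .$$

If $S$ is deterministic, so is $\varphi$, and then $\chi=1$. Finally,

$$T=\frac{\langle kA\rangle}{\lambda}=\frac1\lambda\Bigl(\frac{\langle k^2\rangle}{1-p}+\frac\rho p\Bigr)=\frac{(1-p+p\chi)\,s}{p\,(1-p-\rho)} .\qquad∎$$

### B.2 The $b\sqrt k$ rule: proof of Theorem 2(b)

Here $A(k)=k+(b+1/b)\sqrt k+1$ and $c(k)=1/(1+b\sqrt k)$. In this subsection, constants $C$ depend only on $b$.

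The product $ck$ is unbounded, so the previous argument needs to be modified. For any $L>0$ and any $f$ vanishing after exit, separating the cases $k\le L^2$ and $k>L^2$ gives

$$cZ_f^2\le\frac Lb\,Z_{f^2}+\frac{1}{bL}\,Z_f^2. \tag{B1}$$

Switch entries off at the end of the first cycle or at the $n$th entry, whichever comes first. Let $\Gamma$ be the supremum of $\langle cZ_q^2\rangle$ over all $q\ge0$ that vanish after exit and have $N(q)\le1$. It is finite because $k\le n$. By Lemma 2,

$$\|M_f\|_2^2\le(1+\Gamma)N(f).$$

For each such $q$, Cauchy–Schwarz gives $\lambda E\int q\le\sqrt\rho\le1$. Hence $\|Z_q\|_2\le\|A\|_2+\sqrt{1+\Gamma}$. Inserting this in (B1),

$$\Gamma\le\frac Lb+\frac{2\|A\|_2^2+2+2\Gamma}{bL}.$$

Choose $L=4/b+\|A\|_2$, so that the coefficient of $\Gamma$ on the right is at most $1/2$. Since $A\le C(k+1_{[0,\zeta]})$ and $\langle1_{[0,\zeta]}\rangle\le1$, we obtain

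$$\Gamma\le C(1+\|k\|_2). \tag{B2}$$

Now take

$$\ell=\lambda\Bigl(1+\frac\varepsilon2\Bigr),\qquad\nu=\lambda\Bigl\{1+\frac{(b+1/b)^2}{2\varepsilon}\Bigr\}.$$

Then $\lambda A-\ell k\le\nu$ and $1-\eta\ge\varepsilon/2$. Lemma 3 gives $k\le\bar k+M_\varphi$, where $\bar k=\nu s/(1-\eta)\le C/\varepsilon^2$. Hence $k^2\le2\bar kk+M_\varphi^2$. With (B2),

$$\|k\|_2^2\le C\rho\,\bigl(\varepsilon^{-2}+\varepsilon^{-1}\|k\|_2\bigr).$$

It follows that $\|k\|_2^2\le C\rho/\varepsilon^2$ and $\Gamma\le C/\varepsilon$.

Let $n\to\infty$. By Fatou's lemma both bounds hold for a complete cycle, and so

$$\|k\|_2^2\le\frac{C\rho}{\varepsilon^2},\qquad\|M_f\|_2^2\le\frac{C\,N(f)}{\varepsilon}. \tag{B3}$$

Since $kA\le Ck^2$, we conclude that $T\le Cs/\varepsilon^2$. ∎

## C Derivations for trials close to capacity

This section proves Theorem 3. The test is fixed, $\varepsilon\to0$, and constants may depend on the test. We may assume $T<\infty$, and the run is one cycle. Put $D=A-k$. By (A1) and (3), $\langle D\rangle=\varepsilon$ and $D\ge1$ on $[0,\zeta]$. For $k\ge1$,

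$$D\ge kp_0+1/p_0\ge ck. \tag{C1}$$

### C.1 Averaging over the open arms

**Lemma 4.** *Let $f$ vanish after exit, let $f(x)$ depend only on the effect and the path up to $x$, and let $E\int f^2<\infty$. Put $\bar f=s^{-1}E\int f$. Then $\|Z_f-\bar fk\|_1\to0$ under any symmetric rules. Under the $b\sqrt k$ rule, also $\varepsilon\|Z_f-\bar fk\|_2\to0$.*

*Proof.* Put $e=F/s$ and $w=Ef-\bar fF$, so that $\int w=0$. Let $M$ denote $M_{1_{[0,S)}}$. The definitions give

$$Z_f-\bar fk=\lambda w*(k+D)+M_f-\bar fM,\qquad k-e*k=e*(\rho D-\varepsilon k)+M .$$

Iterating the second identity $j$ times, we obtain for $r=1,2$

$$\|Z_f-\bar fk\|_r\le\lambda\|k\|_r\int|w*e^{*j}|+C_j\bigl(\|D\|_r+\varepsilon\|k\|_r+\|M\|_r+\|M_f\|_r\bigr). \tag{C2}$$

The density $e$ is bounded and has finite variance. By the local central limit theorem and Scheffé's lemma, $\int|e^{*j}(x-z)-e^{*j}(x)|\,dx\to0$ for every $z$. Since $\int w=0$, dominated convergence gives $\int|w*e^{*j}|\to0$ as $j\to\infty$.

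Under the $b\sqrt k$ rule, (B3) shows that $\|k\|_2=O(1/\varepsilon)$ and that the bracket in (C2) is $O(\varepsilon^{-1/2})$ for $r=2$. This proves the second claim.

For the first claim it suffices to show $\|M_f\|_1\to0$, since $M$ is a special case. By (A1), $\|M_f\|_1\le2\lambda E\int|f|$ for every characteristic. By approximation, we may therefore assume that $f(x)=0$ for $x>\tau$, that $|f^\circ|\le R$ and $|H|\le R$, and that $H(x,z)=0$ for $z>x$.

Let $n(u)$ be $1_{[0,\zeta+\tau]}(u)$ plus the number of arms open at some time in $[u-\tau,u]$. Then $\langle n\rangle\le1+\lambda(s+2\tau)$. By (A2) and (C1),

$$V(u)\le R^2\int_{u-\tau}^u(\lambda A+k+ck^2)\,dv\le(\lambda+2)R^2\,n(u)\int_{u-\tau}^uD\,dv .$$

Lenglart's inequality gives $E|M_f(u)|\le3E\sqrt{V(u)}$. By Cauchy–Schwarz, $\|M_f\|_1\le C\sqrt{\langle n\rangle\,\tau\varepsilon}\to0$. ∎

### C.2 A balance equation

Write $S=E(S\mid\theta)+\int_0^SJ\,dB$, with $J=0$ after exit. Let $h(x)$ be the conditional mean of $(S-x)_+$ given the effect and the path up to $x$. Then $dh=-dx+J\,dB$ before exit, and $h(S)=0$. Lemma 4 applies to $h$, because $E\int h^2\le ES^3/3$, and it also applies to $J$. The averages are

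$$\bar h=\frac{ES^2}{2s},\qquad\bar J=\frac{E(SB(S))}{s},\qquad\text{so that}\quad\frac{\bar J^2}{2\bar h}=2\gamma .$$

Put $\kappa=\varepsilon^2k$ and $\omega=\varepsilon^2Z_h/\bar h$. Let $y\ge0$ be nondecreasing with a bounded continuous derivative. Apply Itô's formula to $\int_0^\omega y$ over the cycle, at both ends of which $\omega=0$. Using $-k+\rho A=-\varepsilon k+\rho D$, we get

$$\langle k\,y(\omega)\rangle=\frac\rho\varepsilon\langle D\,y(\omega)\rangle+\frac{\varepsilon}{2\bar h}\bigl\langle y'(\omega)\,cZ_J^2\bigr\rangle+O(\varepsilon). \tag{C3}$$

The remainder is nonnegative. It collects the second-order part of the jumps at entries and the variation term $(1-c)Z_{J^2}$. Both are of order $\varepsilon$ by (A1).

To justify taking expectations, stop at a localising sequence. If $y$ is bounded, the negative part of the drift is integrable, and $\int_0^\omega y\le C\sum_i\sup h_i$ is integrable by Doob's inequality. Dominated and monotone convergence then give (C3). For unbounded $y$ we use only the $b\sqrt k$ rule, and only the inequality "$\le$". In that case all drift terms are integrable by (B3), and the inequality follows from $\int_0^\omega y\ge0$.

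### C.3 Lower bounds

Define a probability measure by $\tilde EZ=\langle kZ\rangle/\rho$. Then

$$\frac{\varepsilon^2T}{s}=\tilde E\kappa+\varepsilon^2\tilde ED. \tag{C4}$$

Take a sequence along which the left side tends to its lower limit, which we may assume finite. Along a subsequence, $\kappa$ converges in law under $\tilde E$ to a variable $X$, and $EX$ is at most that limit.

By Lemma 4, $Z_h/k\to\bar h$ and $Z_J/k\to\bar J$ in probability. Also $k/A\to1$, because $\tilde E(D/k)\le\varepsilon/\rho$. Hence $\omega-\kappa\to0$ and

$$G:=\frac{(Z_J/k)^2\,(k/A)}{2\bar h}\to2\gamma$$

in probability. With $v=p_0/\varepsilon$, relations (C1) and (C3) give, for bounded $y$,

$$\tilde Ey(\omega)\ \ge\ \rho\,\tilde E\Bigl\{y(\omega)\Bigl(v+\frac1{\kappa v}\Bigr)+\frac{y'(\omega)\,G}{v}\Bigr\}. \tag{C5}$$

Minimising the integrand over $v$ and using Fatou's lemma,

$$Ey(X)\ge2E\sqrt{y(X)^2/X+2\gamma\,y(X)y'(X)} .$$

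The choice $y=1$ shows that $X>0$ almost surely. Next approximate $x$ and $\sqrt x$ from below by admissible bounded functions, with pointwise convergence of the functions and their derivatives on $(0,\infty)$. Fatou's lemma gives

$$EX\ge2\sqrt{1+2\gamma}\ E\sqrt X,\qquad E\sqrt X\ge2\sqrt{1+\gamma}.$$

This proves (6).

Under the $b\sqrt k$ rule, $v=b/(\varepsilon b+\sqrt\kappa)$ converges jointly with $\kappa$ to $b/\sqrt X$. Using this in (C5), instead of minimising, gives

$$EX\ge\Bigl(b+\frac{1+2\gamma}{b}\Bigr)E\sqrt X,\qquad E\sqrt X\ge b+\frac{1+\gamma}{b}.$$

This is the lower bound in (5).

### C.4 Upper bound for the $b\sqrt k$ rule

Let $y(x)=x$ or $y(x)=\sqrt{x+\vartheta}$ with $\vartheta>0$. By Lemma 4, $\|\omega-\kappa\|_2=o(\varepsilon)$. Since $\|k\|_2=O(1/\varepsilon)$ and $\|D\|_2=O(1)$, we may replace $y(\omega)$ by $y(\kappa)$ in the first two terms of (C3), with error $o(1)$.

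For the third term, apply (B1) to $f=(J-\bar J)1_{[0,S)}$ with $L=L_0/\varepsilon$. Use Lemma 4, and then let $L_0\to0$. This gives

$$\varepsilon\bigl\langle c\,(Z_J-\bar Jk)^2\bigr\rangle\to0 .$$

Moreover, $\varepsilon ck\le\sqrt\kappa/b$, and $\sqrt\kappa$ is uniformly integrable under $\tilde E$ by (B3). The function $y'$ is bounded and uniformly continuous. Therefore

$$\tilde Ey(\kappa)\le\frac1\varepsilon\langle D\,y(\kappa)\rangle+\frac{2\gamma}{b}\,\tilde E\{y'(\kappa)\sqrt\kappa\}+o(1).$$

On the cycle, $D=(b+1/b)\sqrt k+1$. The choice $y(x)=x$ gives

$$\tilde E\kappa\le\Bigl(b+\frac{1+2\gamma}{b}\Bigr)\tilde E\sqrt\kappa+o(1).$$

For $y(x)=\sqrt{x+\vartheta}$, use $\sqrt\kappa\le y(\kappa)\le\sqrt\kappa+\sqrt\vartheta$, together with $y'(\kappa)\sqrt\kappa\le1/2$ and $\langle\sqrt k\rangle\le\langle D\rangle=\varepsilon$. This gives

$$\tilde E\sqrt\kappa\le b+\frac{1+\gamma}{b}+\sqrt\vartheta+o(1).$$

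Finally, $\varepsilon^2\tilde ED=O(\varepsilon)$ in (C4). Combining the last two inequalities and letting $\vartheta\to0$ proves the upper bound in (5), and completes the proof of Theorem 3. ∎
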